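\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\floor}[1]{\lfloor #1\rfloor}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dive}{div}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{Quantitative regularity for $p$-harmonic maps\\ by a single blow-up}
\author{Claude}
\date{Autonomous unpublished manuscript}

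\begin{document}
\maketitle

\begin{abstract}
Naber, Valtorta and Veronelli proved that the $r$-neighborhood of the singular set of a minimizing $p$-harmonic map has volume at most $Cr^{\floor p+1-\eta}$. We give a short proof of their theorem which needs neither quantitative stratification nor a prior bound on the Hausdorff dimension.

We maximize over all balls a density ratio of the set to be estimated, weighted by an exponential of the normalized energy. If the estimate fails, the blow-up at these balls has too many symmetries. The only analytic inputs are monotonicity, $\epsilon$-regularity and compactness.

The proof covers Riemannian domains, the regularity scale, and the improved exponent for targets without minimizing spheres. We also recover the bound on the number of isolated singularities and, on Euclidean domains, the results for stationary maps.
\end{abstract}

\tableofcontents

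\section{Introduction}
Let $u$ be a map between Riemannian manifolds $M$ and $N$ which minimizes, or is stationary for, the energy
\[
 E_p(u)=\int_M|\nabla u|^p\,dV .
\]
Such a map can be discontinuous, and a basic problem is to bound the size of its set of discontinuities $\cS(u)$. Naber, Valtorta and Veronelli \cite{NVV} estimated the volume of the tubular neighborhoods of $\cS(u)$ in terms of the energy. Our purpose is to show that their estimate follows from one well-chosen blow-up. The statement is Theorem \ref{th_main}, and its proof occupies Sections \ref{sec_sel}--\ref{sec_reg}.

\subsection{Definitions and Notation}
The target $N\subset\R^n$ is a smooth compact manifold without boundary. The domain $M$ is a complete manifold of dimension $m$ with a base point $0$. We take $1<p\le m$, since for $p>m$ there are no singular points. We write $B_r(Z)$ for the open $r$-neighborhood of a set $Z$, and $B_r=B_r(0)$. As in \cite{NVV}, the standing assumptions are
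\begin{equation}\label{eq_standing}
 |\sec(M)|\le1,\qquad \operatorname{inj}(M)\ge2,\qquad u\in W^{1,p}(B_2,N),\qquad \int_{B_2}|\nabla u|^p\,dV\le\Lambda .
\end{equation}
In a sequence of such maps $M$ may vary, while $m,N,p,\Lambda$ stay fixed.

A map is a \emph{minimizer} if it minimizes $E_p$ among the maps into $N$ that agree with it outside a compact set. It is \emph{weakly $p$-harmonic} if it is critical for variations in the target, and \emph{stationary} if it is also critical for variations in the domain. Minimizers and $C^1$ weakly $p$-harmonic maps are stationary. The normalized energy and the blow-ups of $u$ are
\[
 \theta_u(x,r)=r^{p-m}\int_{B_r(x)}|\nabla u|^p\,dV,\qquad T^u_{x,r}(y)=u(\exp_x(ry)),\quad y\in T_xM\cong\R^m .
\]

Let $\alpha$ be the exponent in Theorem \ref{th_eps} below. The \emph{regularity scale} $r_u(x)$ is the supremum of the radii $r\le 1$ for which $u$ is defined and $C^{1,\alpha}$ on $B_r(x)$, with
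\[
 r\sup_{B_r(x)}|\nabla u|+r^{1+\alpha}[\nabla u]_{C^{0,\alpha}(B_r(x))}\le1 .
\]
It is $0$ if there is no such radius, and in particular it vanishes on $\cS(u)$. We put
\[
 \cB_r(u)=\{x\in B_{5/4}:\ r_u(x)<r\}.
\]

\subsection{Background}
Schoen and Uhlenbeck \cite{SU} for $p=2$, and Hardt and Lin \cite{HL} for all $p$, proved that the singular set of a minimizer has Hausdorff dimension at most $m-\floor p-1$. They used the dimension reduction of Federer \cite{Fe}, in which symmetries are gained one at a time by repeated blow-ups.

The first volume estimates of the kind considered here are due to Cheeger and Naber \cite{CN}, for $p=2$. Their method, quantitative stratification, was extended to all $p$ in \cite{NVV} and put in abstract form by Focardi, Marchese and Spadaro \cite{FMS}. It remains the usual route to such estimates; see \cite{BW,CFP} for recent examples. It starts from quantitative forms of rigidity, cone-splitting and $\epsilon$-regularity, each with its own compactness argument. It then sorts the points by their sequences of good and bad scales, and covers each class by induction on the scale. Later, Naber and Valtorta \cite{NV} for $p=2$, and Vedovato \cite{Ve} for all $p$, removed the loss $\eta$ from the exponent. Their proofs add a Reifenberg theorem and finer coverings. We do not recover that endpoint.

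Two general principles also connect Hausdorff and Minkowski dimension. The first is an iterated covering lemma for compact, scale-invariant families of sets. It goes back to Almgren, and Skorobogatova \cite[Lemma 3.1]{Sk} observed that it gives Minkowski bounds. The second is Furstenberg's theory of microsets \cite{Fu}, in which one magnifies a set where it is densest and finds a Frostman measure on the limit; see also \cite[Lemma 2.4.4]{BP} and \cite[Proposition 5.7]{KOR}. To apply either principle to singular sets, one still has to bound the Hausdorff dimension by dimension reduction.

The microset construction is the closest to our argument: without its weight, Lemma \ref{lem_sel} is a version of it. The new element is the weight, which we have not found in the literature. It makes the first limit symmetric, so that no further blow-up is needed.

\subsection{Main Results}
The statements below are those of \cite{NVV}. They involve two conditions on the target.

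\begin{definition}
Let $a,b\ge\floor p$ be integers.
\begin{itemize}
\item[(A)] For $j=\floor p,\dots,a$, every continuous $p$-minimizing map $S^j\to N$ is constant.
\item[(B)] For $j=\floor p,\dots,b$, every continuous stationary $p$-harmonic map $S^j\to N$ is constant.
\end{itemize}
As usual, a map on $S^j$ is called $p$-minimizing when its homogeneous extension to $\R^{j+1}$ is a minimizer. This is the sense in which (A) is used in \cite{NVV}.
\end{definition}

\subsubsection{Results for Minimizers}
\begin{theorem}\label{th_main}
Let $u$ be a minimizer satisfying \eqref{eq_standing}. Let $\ell=\floor p+1$, or let $\ell=a+2$ if \textup{(A)} holds. For each $\eta\in(0,1)$ there is $C=C(m,N,\Lambda,p,\ell,\eta)$ such that, for all $r>0$,
\[
 \Vol\big(B_r(\cS(u))\cap B_1\big)\le Cr^{\ell-\eta}
 \qquad\text{and}\qquad
 \Vol\big(B_r(\cB_r(u))\cap B_1\big)\le Cr^{\ell-\eta}.
\]
\end{theorem}

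If $\ell\le m$, the dependence on $\ell$ is absorbed by the dependence on $m$. If $\ell>m$, the theorem gives a uniform positive lower bound for $r_u$ on $B_1$.

\begin{corollary}\label{cor_int}
In the same setting, for $0<q<\ell$,
\[
 \int_{B_1}|\nabla u|^q\,dV\le\int_{B_1}r_u^{-q}\,dV\le C(m,N,\Lambda,p,q).
\]
\end{corollary}

\begin{theorem}\label{th_count}
In the same setting, if $m=\ell$, then $\#(\cS(u)\cap B_1)\le C(m,N,\Lambda,p)$.
\end{theorem}

\subsubsection{Results for Stationary maps}
\begin{theorem}\label{th_stat}
Let $M=\R^m$, let $N$ be a compact homogeneous space with a left invariant metric, and let $u$ be a stationary map satisfying \eqref{eq_standing}. Let $\ell=\floor p+1$ if $p$ is not an integer, or let $\ell=b+2$ if \textup{(B)} holds. Then the conclusions of Theorem \ref{th_main}, Corollary \ref{cor_int} and Theorem \ref{th_count} hold for $u$.
\end{theorem}

For stationary maps we treat only Euclidean domains, which is the case written out in \cite{NVV}.

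\subsection{Sketch of the proof}
Suppose that $E=B_r(\cB_r(u))$ has volume much larger than $r^{m-s}$. Fix a large $K$, and choose a ball $B_\rho(x)$ which nearly maximizes
\[
 \rho^{-s}\int_{E\cap B_\rho(x)}e^{-K\theta_u(y,3\rho)}\,dV(y).
\]
Because $E$ is large, $\rho$ is much larger than $r$. Normalize the integrand to a probability measure $\nu$ on $E\cap B_\rho(x)$.

A smaller ball could give a larger value in two ways. It could carry too much of $\nu$, or the energy could drop between the two scales, which increases the weight. Maximality rules out both. Thus $\nu$ is at least $s$-dimensional, and the $\nu$-average of the energy drop is $O(1/K)$.

Now rescale the ball to unit size and let $K\to\infty$. The limit map is homogeneous about every point of the support of the limit measure, so it is invariant in at least $s$ directions. If $s>m-\floor p-1$, it must be constant. Then $u$ is regular at scale $\rho$ near a point of $\cB_r(u)$, which is absurd.

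\subsection{Preliminary properties}
By \eqref{eq_standing} and Rauch comparison, a ball of radius $\rho\le2$ in $M$ has volume at most $C(m)\rho^m$. For $0<t\le1$ it can be covered by $C(m)t^{-m}$ balls of radius $t\rho$. If $\rho_i\to0$, the rescaled metrics in the charts $y\mapsto\exp_{x_i}(\rho_iy)$ converge locally uniformly to the Euclidean metric.

We use three classical theorems. All three are also inputs to \cite{NVV}, and none of them concerns the size of the singular set.

\begin{theorem}[Monotonicity; {\cite[Sections 4 and 7]{HL}}]\label{th_mono}
There is $c_0=c_0(m,p)$ such that, for a stationary map $u$, the quantity $\Theta_u(x,r)=e^{c_0r}\theta_u(x,r)$ is nondecreasing in $r\le1$ as long as $B_r(x)$ lies in the domain. In $\R^m$ one can take $c_0=0$, and for all $r<R$
\begin{equation}\label{eq_mono}
 \theta_u(y,R)-\theta_u(y,r)=p\int_{B_R(y)\setminus B_r(y)}|x-y|^{p-m-2}\,|\nabla u|^{p-2}\,|(x-y)\cdot\nabla u|^2\,dx .
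\end{equation}
\end{theorem}

Under \eqref{eq_standing} it follows that
\begin{equation}\label{eq_L}
 0\le\Theta_u(x,r)\le L:=4^me^{c_0}\Lambda\qquad\text{for } x\in B_{7/4},\ r\le1/4 .
\end{equation}

\begin{theorem}[$\epsilon$-regularity; {\cite[Sections 2, 3 and 7]{HL}}]\label{th_eps}
There are $\epsilon,\alpha\in(0,1)$, depending on $m,N,p$, such that if $u$ is a minimizer on $B_r(x)$, $r\le1$ and $\theta_u(x,r)<\epsilon$, then $r_u(x)\ge\epsilon r$.
\end{theorem}

The constants in these two theorems are uniform in $M$. For the first this follows from Hessian comparison. For the second, the metric has uniform $C^1$ bounds in harmonic coordinates \cite{JK}.

\begin{theorem}[Compactness; \cite{Lu}, see also {\cite[Section 2.9]{Si}}]\label{th_cpt}
Let $u_i$ be minimizers satisfying \eqref{eq_standing}, let $x_i\in B_{7/4}$ and let $\rho_i\to0$. Then a subsequence of $T^{u_i}_{x_i,\rho_i}$ converges strongly in $W^{1,p}_{\rm loc}(\R^m)$ to a minimizer $v:\R^m\to N$.
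\end{theorem}

The varying metrics do no harm here. On each ball the blow-ups have bounded energy by \eqref{eq_L}, so they minimize the Euclidean energy up to an error tending to zero. This is all that the comparison argument of Luckhaus uses. The energy densities converge in $L^1_{\rm loc}$, and a rescaled geodesic ball of radius $t$ lies between Euclidean balls of radii $(1\pm o(1))t$. Hence, for each $t>0$,
\begin{equation}\label{eq_conv}
 \Theta_{u_i}\big(\exp_{x_i}(\rho_iy),t\rho_i\big)\to\theta_v(y,t)\qquad\text{locally uniformly in } y .
\end{equation}

\begin{definition}
A map $h\in W^{1,p}(B_1,N)$, with $B_1\subset\R^m$, is \emph{$k$-symmetric} if $x\cdot\nabla h=0$ and if $\partial_eh=0$ for all $e$ in some $k$-dimensional subspace. We extend it to $\R^m$ by homogeneity, which preserves minimality. After a rotation, $h(x',x'')=\tilde h(x')$ with $x'\in\R^{m-k}$.
\end{definition}

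\begin{remark}\label{rem_cyl}
If $h$ is a $k$-symmetric minimizer and $m-k>p$, then $\tilde h$ is a minimizer. We recall the standard argument (compare \cite[Section 5]{SU}). It suffices to remove one variable, so let $k=1$. Let $w$ be a competitor for $\tilde h$ on a ball $B$ centered at the origin. Use $w(x')$ on $B\times[-R,R]$, and join it to $h$ in the two adjacent cylinders of height one, by extending their boundary values homogeneously from their centers. As $p<m$, this costs a finite amount $C$ independent of $R$. Thus $2R\int_B|\nabla\tilde h|^p\le2R\int_B|\nabla w|^p+C$, and we let $R\to\infty$.
\end{remark}

\section{Minimizing maps}\label{sec_min}
We first choose the ball, then blow it up, and then read off the estimates.

\subsection{Selection lemma}\label{sec_sel}
The only property of $\Theta=\Theta_u$ used in this lemma is that it is bounded and monotone.

\begin{lemma}\label{lem_sel}
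Let $u$ be a stationary map satisfying \eqref{eq_standing}. Let $E\subset B_{3/2}$ be open and nonempty, and let $s<m$ and $K\ge12$ be real numbers. There are a ball $B_\rho(x)$ with $\rho\le1/K$ and a probability measure $\nu$ on $E\cap B_\rho(x)$ such that, for all $z\in M$ and $0<t\le1$,
\begin{align}
 &\Vol(E)\le C(m)\,e^{KL}(K\rho)^{m-s},\label{eq_size}\\
 &\nu(B_{t\rho}(z))\le2t^s,\label{eq_frost}\\
 &\int\big[\Theta(y,3\rho)-\Theta(y,3t\rho)\big]\,d\nu(y)\le\frac{C(m)\,t^{s-m}}{K}.\label{eq_pinch}
\end{align}
\end{lemma}

\begin{proof}
For $z\in M$ and $0<\sigma\le1/K$, set
\[
 F(z,\sigma)=\sigma^{-s}\int_{E\cap B_\sigma(z)}e^{-K\Theta(y,3\sigma)}\,dV(y).
\]
Since $F(z,\sigma)\le C\sigma^{m-s}$, the supremum of $F$ is finite, and it is positive. Choose $(x,\rho)$ with $\sup F\le2F(x,\rho)$. Covering $E$ by $CK^m$ balls of radius $1/K$ and using \eqref{eq_L}, we get
\[
 K^se^{-KL}\Vol(E)\le CK^mF(x,\rho)\le CK^m\rho^{m-s},
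\]
which is \eqref{eq_size}.

Let $\nu$ be the probability measure on $E\cap B_\rho(x)$ proportional to $e^{-K\Theta(y,3\rho)}dV(y)$. Write $W(y)=\Theta(y,3\rho)-\Theta(y,3t\rho)\ge0$. Then
\begin{equation}\label{eq_key}
 \int_{B_{t\rho}(z)}e^{KW}\,d\nu\le\frac{(t\rho)^sF(z,t\rho)}{\rho^sF(x,\rho)}\le2t^s .
\end{equation}
Since $e^{KW}\ge1$, this gives \eqref{eq_frost}. Since $e^{KW}\ge KW$, summing \eqref{eq_key} over $Ct^{-m}$ balls which cover $B_\rho(x)$ gives \eqref{eq_pinch}.
\end{proof}

\subsection{Blow-up and volume estimates on the strata}
The next proposition says that any set with a large tubular neighborhood contains a point at which the map is nearly symmetric.

\begin{proposition}\label{prop_blow}
Let $s<m$, and let $u_i$ be minimizers satisfying \eqref{eq_standing}. Suppose that the sets $Z_i\subset B_{5/4}$ and the radii $r_i\in(0,1/4]$ satisfy
\[
 r_i^{s-m}\Vol(B_{r_i}(Z_i))\to\infty .
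\]
Then, along a subsequence, there are $z_i\in Z_i$ and $\rho_i\to0$ with $r_i/\rho_i\to0$ such that $T^{u_i}_{z_i,\rho_i}$ converges strongly in $W^{1,p}(B_1)$ to a $k$-symmetric minimizer, for some $k\ge s$.
\end{proposition}

\begin{proof}
\emph{Step 1: the measure.} Put $E_i=B_{r_i}(Z_i)$. After passing to a subsequence and relabeling, $\Vol(E_i)\ge i\,e^{iL}(ir_i)^{m-s}$. Lemma \ref{lem_sel} with $K=i$ gives points $x_i\in B_{7/4}$, radii $\rho_i\le1/i$ and measures $\nu_i$. By \eqref{eq_size}, $(r_i/\rho_i)^{m-s}\le C/i\to0$.

We work in the charts $y\mapsto\exp_{x_i}(\rho_iy)$, and write $v_i=T^{u_i}_{x_i,\rho_i}$. In these charts a subsequence of $\nu_i$ converges weakly to a probability measure $\nu$ on $\overline{B_1}\subset\R^m$. By \eqref{eq_frost}, $\nu(B_t(y))\le2(2t)^s$ for all $y$ and all $t\le1/2$.

Fix $y_0\in\supp\nu$, let $y_0+V$ be the affine hull of $\supp\nu$, and let $k=\dim V$. The support can be covered by $Ct^{-k}$ balls of radius $t$, so $1\le Ct^{s-k}$ for small $t$. Therefore $k\ge s$. Also, $y_0$ is a limit of points of $E_i$ in our charts. Since $r_i/\rho_i\to0$, it is a limit of points $z_i\in Z_i$ as well.

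\emph{Step 2: the map.} By Theorem \ref{th_cpt} we may assume that $v_i$ converges to a minimizer $v$. By \eqref{eq_conv} we can pass to the limit in \eqref{eq_pinch}, and obtain
\[
 \int\big[\theta_v(y,3)-\theta_v(y,3t)\big]\,d\nu(y)=0\qquad\text{for all } t\in(0,1].
\]
The integrand is continuous and nonnegative, so it vanishes on $\supp\nu$. By \eqref{eq_mono}, for each $y\in\supp\nu$,
\[
 (x-y)\cdot\nabla v(x)=0\qquad\text{for a.e. } x\in B_3(y)\supset B_1(y_0).
\]
Subtracting the equations for $y$ and $y_0$ gives $(y-y_0)\cdot\nabla v=0$ on $B_1(y_0)$. The vectors $y-y_0$ span $V$, so $v(y_0+\cdot)$ is $k$-symmetric on $B_1$.

It remains to move the center from $x_i$ to $z_i$. We have $T^{u_i}_{z_i,\rho_i}=v_i\circ\phi_i$, where the changes of chart $\phi_i$ are $(1+o(1))$-bi-Lipschitz on $B_2$ and $\phi_i(0)\to y_0$. A subsequence of $\phi_i$ converges uniformly to a Euclidean isometry $\phi$ with $\phi(0)=y_0$. So $T^{u_i}_{z_i,\rho_i}\to v\circ\phi$ in $L^p(B_1)$, and then in $W^{1,p}(B_1)$ by Theorem \ref{th_cpt}.
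\end{proof}

The estimate on the quantitative strata, which is the central step in \cite{CN,NVV}, is an immediate consequence. We record it although we do not need it. For $0\le k<m$ and $0<\eta<1$, let $\cS^k_{\eta,r}(u)$ be the set of $x\in B_1$ such that the mean of $|T^u_{x,\rho}-h|^p$ on $B_1$ is at least $\eta$, for all $\rho\in[r,1]$ and all $(k+1)$-symmetric $h$.

\begin{corollary}
If $u$ is a minimizer satisfying \eqref{eq_standing} and $r\le1/4$, then
\[
 \Vol\big(B_r(\cS^k_{\eta,r}(u))\big)\le C(m,N,\Lambda,p,\eta)\,r^{m-k-\eta}.
\]
\end{corollary}

\begin{proof}
Otherwise Proposition \ref{prop_blow} applies with $s=k+\eta$ and $Z_i=\cS^k_{\eta,r_i}(u_i)$. The limit is $(k+1)$-symmetric, which contradicts $z_i\in Z_i$.
\end{proof}

\subsection{Regularity estimates}\label{sec_reg}
Call an integer $\ell\ge1$ \emph{admissible} if every $k$-symmetric minimizer $\R^m\to N$ with $k>m-\ell$ is constant.

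\begin{proposition}\label{prop_adm}
Let $\ell$ be admissible.
\begin{enumerate}
\item If $u$ is a minimizer satisfying \eqref{eq_standing}, $0<\eta<1$ and $r\le1/4$, then
\begin{equation}\label{eq_vol}
 \Vol\big(B_r(\cB_r(u))\big)\le C(m,N,\Lambda,p,\ell,\eta)\,r^{\ell-\eta}.
\end{equation}
\item If $\ell\le m$ and $h(x',x'')=\tilde h(x')$ is an $(m-\ell)$-symmetric minimizer, then $\tilde h$ is $C^1$ on $\R^\ell\setminus\{0\}$.
\end{enumerate}
\end{proposition}

\begin{proof}
If no constant works in \eqref{eq_vol}, then Proposition \ref{prop_blow} applies with $s=m-\ell+\eta$ and $Z_i=\cB_{r_i}(u_i)$. The limit is constant by admissibility, so $\theta_{u_i}(z_i,\rho_i)\to0$. For large $i$, Theorem \ref{th_eps} gives $r_{u_i}(z_i)\ge\epsilon\rho_i>r_i$. This contradicts $z_i\in Z_i$.

For the second part, suppose that $r_h$ vanishes at a point with $x'\ne0$. By symmetry it vanishes on a half-plane of dimension $m-\ell+1$. Then $\Vol(B_r(\cB_r(h)))\ge cr^{\ell-1}$, which contradicts \eqref{eq_vol} for $h$ as $r\to0$.
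\end{proof}

\begin{proof}[Proof of Theorem \ref{th_main}]
The estimates are trivial for $r>1/4$. For $r\le1/4$ we have $B_r(\cS(u))\cap B_1\subset B_r(\cB_r(u))$. So it is enough to show that $\ell$ is admissible.

Let $h$ be $k$-symmetric with $j=m-k\le p$. If $j=0$, then $h$ is constant. Otherwise homogeneity gives, for balls in $\R^j$,
\[
 \int_{B_1}|\nabla\tilde h|^p=t^{p-j}\int_{B_t}|\nabla\tilde h|^p\to0\qquad\text{as } t\to0,
\]
and again $h$ is constant. Hence $\floor p+1$ is admissible.

Now assume (A), and suppose that $\ell$ is admissible with $\floor p+1\le\ell\le a+1$. To show that $\ell+1$ is admissible, we need only consider a $k$-symmetric minimizer $h$ with $k=m-\ell\ge0$. The restriction of $\tilde h$ to $S^{\ell-1}$ is continuous by Proposition \ref{prop_adm} and $p$-minimizing by Remark \ref{rem_cyl}. By (A) it is constant. By induction, $a+2$ is admissible.
\end{proof}

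\begin{proof}[Proof of Corollary \ref{cor_int}]
We have $|\nabla u|\le1/r_u$ and $\Vol(\{r_u<r\}\cap B_1)\le Cr^{\ell-\eta}$. Choose $\eta<\ell-q$ and sum over dyadic values of $r$.
\end{proof}

\subsection{Improved regularity for \texorpdfstring{$m=\ell$}{m=l}}
The following argument is a condensed form of the one in \cite[Section 2.7]{NVV}.

\begin{proof}[Proof of Theorem \ref{th_count}]
We claim that there is $\delta=\delta(m,N,\Lambda,p)\in(0,1/8)$ such that, for $x,y\in\cS(u)\cap B_1$ and $0<d\le\delta$,
\begin{equation}\label{eq_drop}
 d/2\le\dist(x,y)\le d\quad\Longrightarrow\quad\Theta_u(x,2d)-\Theta_u(x,\delta d)\ge\delta .
\end{equation}
If not, take counterexamples with $\delta=1/i$ and blow them up at $x_i$ at scale $d_i$. By \eqref{eq_conv} and \eqref{eq_mono}, the limit $v$ is homogeneous on $B_2$. The rescaled points $y_i$ accumulate at some $y$ with $1/2\le|y|\le1$. By Theorem \ref{th_eps} and \eqref{eq_conv}, $\theta_v(y,t)\ge\epsilon$ for all $t>0$. But $v$ is $C^1$ near $y$ by Proposition \ref{prop_adm}, a contradiction.

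Let $P\subset\cS(u)\cap B_1$ be a finite set of diameter $d\in(0,\delta]$, and put $\lambda(P)=\max_{x\in P}\Theta_u(x,2d)\in[0,L]$. Split $P$ into at most $C\delta^{-m}$ parts of diameter at most $\delta d/2$. Each point of $P$ is at distance at least $d/2$ from some other point of $P$. So by \eqref{eq_drop}, each part $P'$ with more than one point has $\lambda(P')\le\lambda(P)-\delta$. After $\floor{L/\delta}+1$ rounds of splitting only single points remain, and thus $\#P\le(C\delta^{-m})^{L/\delta+1}$. Finally, $B_1$ is covered by $C\delta^{-m}$ sets of diameter at most $\delta$.
\end{proof}

\section{Stationary maps}
In this section $M=\R^m$, and $N$ is as in Theorem \ref{th_stat}. Strong compactness is not available at the outset. We therefore prove the basic volume estimate without it, and then deduce compactness from the estimate.

\subsection{\texorpdfstring{$\epsilon$}{epsilon}-regularity theorem}
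We need two further published results.

\begin{theorem}[{\cite[Section 3]{TW}}]\label{th_TW}
For such $N$, Theorem \ref{th_eps} holds for stationary maps on Euclidean domains.
\end{theorem}

From now on $\epsilon$ and $\alpha$ are the constants of this theorem. Since $\theta_u(x,r)\to0$ as $r\to0$ for $\cH^{m-p}$-a.e.\ $x$ \cite[Section 2.4.3]{EG}, it implies
\begin{equation}\label{eq_null}
 \cH^{m-p}(\{r_u=0\})=0 .
\end{equation}

\begin{theorem}[{\cite[Theorem 5.1]{MY}}]\label{th_rem}
Let $p$ be an integer. A $C^1$ weakly $p$-harmonic map of finite $p$-energy from a punctured ball of $\R^p$ to $N$ extends to a $C^1$ weakly $p$-harmonic map on the ball.
\end{theorem}

\subsection{The limit measure}
For a subspace $V$ we write $e_V(u)=|\nabla u|^{p-2}|\nabla_Vu|^2$, where $\nabla_V$ is the gradient along $V$. The following observation is standard; see \cite{Lin}.

\begin{lemma}\label{lem_inv}
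Let $v_i$ be stationary maps of bounded energy on a ball $B$, with $\int_Be_V(v_i)\to0$. Then every weak limit $\mu$ of $|\nabla v_i|^pdx$ satisfies $\partial_e\mu=0$ in $B$ for all $e\in V$.
\end{lemma}

\begin{proof}
Let $e\in V$ be a unit vector and let $\varphi\in C_c^\infty(B)$. Stationarity with respect to the vector field $\varphi e$ gives
\[
 \Big|\int|\nabla v_i|^p\,\partial_e\varphi\Big|
 =p\Big|\int|\nabla v_i|^{p-2}\langle\partial_ev_i,\nabla\varphi\cdot\nabla v_i\rangle\Big|
 \le C_\varphi\Big(\int_B|\nabla v_i|^p\Big)^{1/2}\Big(\int_Be_V(v_i)\Big)^{1/2},
\]
and the right side tends to zero.
\end{proof}

\begin{proposition}\label{prop_stat}
If $p$ is not an integer, or if \textup{(B)} holds, then \eqref{eq_vol} holds with $\ell=\floor p+1$ for all stationary maps satisfying \eqref{eq_standing}.
\end{proposition}

\begin{proof}
Suppose not. Step 1 of the proof of Proposition \ref{prop_blow} does not use minimality. Apply it with $s=m-\floor p-1+\eta$ and $Z_i=\cB_{r_i}(u_i)$. We obtain $v_i,\nu_i,\nu,y_0$ and $V$, with $k=\dim V\ge m-\floor p$. In the rescaled coordinates we also have points $z_i\to y_0$ with $r_{v_i}(z_i)\to0$. Consider
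\[
 G_i(y)=\int_{B_2}|\nabla v_i|^{p-2}\,|(x-y)\cdot\nabla v_i|^2\,dx .
\]
For $|y|\le1$ and $0<t<1$, we treat $B_{3t}(y)$ separately and apply \eqref{eq_mono} to the rest. This gives
\[
 G_i(y)\le C\big[\theta_{v_i}(y,3)-\theta_{v_i}(y,3t)\big]+Ct^2 .
\]
Hence $\int G_i\,d\nu_i\to0$ by \eqref{eq_pinch}. The $G_i$ are nonnegative quadratic polynomials with bounded coefficients. A subsequence therefore converges locally uniformly, and the limit vanishes on $\supp\nu$. For $y\in\supp\nu$ it follows that
\[
 \int_{B_2}|\nabla v_i|^{p-2}\,|(y-y_0)\cdot\nabla v_i|^2\le2G_i(y)+2G_i(y_0)\to0 .
\]
Translate $y_0$ to the origin. Then
\begin{equation}\label{eq_conc}
 \int_{B_1}e_V(v_i)\to0,\qquad\text{and}\qquad
 \liminf_{i}\theta_{v_i}(\xi_i,t)\ge\epsilon\quad\text{whenever }\xi_i\to0,\ 0<t\le1 .
\end{equation}
The second statement holds because, for $t'<t$ and large $i$, we have $B_{t'}(z_i)\subset B_t(\xi_i)$, and $\theta_{v_i}(z_i,t')\ge\epsilon$ by Theorem \ref{th_TW}.

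Let $\mu$ be a weak limit of $|\nabla v_i|^pdx$. For small $t$, the ball $B_1$ contains $ct^{-k}$ disjoint translates of $\overline{B_t}$ along $V$. By \eqref{eq_conc} and Lemma \ref{lem_inv},
\[
 \epsilon t^{m-p}\le\mu(\overline{B_t})\le Ct^k .
\]
Thus $m-\floor p\le k\le m-p$. This is impossible if $p$ is not an integer. If $p$ is an integer, then $k=m-p$, and Lemma \ref{lem_bubble} below contradicts (B).
\end{proof}

\subsection{\texorpdfstring{$p$-harmonic spheres for integer $p$}{p-harmonic spheres for integer p}}
The next proof follows Lin \cite[Lemma 3.1]{Lin}, with a standard point-picking argument. Versions for general $p$ appear in \cite{Wa,NVV}.

\begin{lemma}\label{lem_bubble}
If the blow-ups $v_i$ satisfy \eqref{eq_conc} with $\dim V=m-p$, then there is a nonconstant $C^1$ weakly $p$-harmonic map $S^p\to N$.
\end{lemma}

\begin{proof}
For $\xi\in V$, let $f_i(\xi)$ be the integral of $e_V(v_i)$ over $(\xi+V^\perp)\cap B_1$. Then $f_i\to0$ in $L^1(V)$. Let $\cM$ be the maximal operator on $V$. By its weak $L^1$ bound and by \eqref{eq_null}, there are $\xi_i\in V$ such that $\xi_i\to0$, $\cM f_i(\xi_i)\to0$, and $r_{v_i}>0$ on the slice $P_i=(\xi_i+V^\perp)\cap\overline{B_1}$. (If $m=p$, take $\xi_i=0$.) Put
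\[
 \sigma_i(x)=\sup\{t\le1:\ \theta_{v_i}(x,t)\le\epsilon/2\}.
\]
For each $i$ this function has a positive lower bound on $P_i$, and $\sigma_i(\xi_i)\to0$ by \eqref{eq_conc}.

Start at $\xi_i$. As long as it is possible, move from the current point $x$ to a point of $P_i$ within distance $\sqrt{\sigma_i(x)}$ at which $\sigma_i<\sigma_i(x)/2$. This process stops at a point $q_i$ with $|q_i-\xi_i|\le4\sqrt{\sigma_i(\xi_i)}$ and $\tau_i:=\sigma_i(q_i)\to0$. Let $w_i(x)=v_i(q_i+\tau_ix)$. For fixed $x\in V^\perp$ and $R>0$, and for large $i$, we have
\begin{gather*}
 \theta_{w_i}(0,1)=\epsilon/2,\qquad\theta_{w_i}(x,1/2)\le\epsilon/2,\qquad\theta_{w_i}(0,R)\le L,\\
 \int_{B_R}e_V(w_i)\le CR^{m-p}\cM f_i(\xi_i)\to0 .
\end{gather*}

Along a subsequence, $|\nabla w_i|^pdx$ converges weakly to a measure $\mu'$, which is $V$-invariant by Lemma \ref{lem_inv}. The bound $\mu'(B_{1/2}(x))\le2^{p-m}\epsilon/2$ therefore extends from $x\in V^\perp$ to all $x\in\R^m$. Fix $t<1/2$ with $(2t)^{p-m}<2$. Then $\limsup_i\theta_{w_i}(x,t)<\epsilon$ for every $x$. By Theorem \ref{th_TW}, a subsequence of $w_i$ converges in $C^1_{\rm loc}(\R^m)$ to a weakly $p$-harmonic map $w$.

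This map is nonconstant and $V$-invariant. Since $\theta_w(0,R)\le L$ for all $R$, its restriction to $V^\perp\cong\R^p$ has finite energy. The $p$-energy is conformally invariant in dimension $p$, so stereographic projection and Theorem \ref{th_rem} give the required map.
\end{proof}

\subsection{Regularity estimates}
\begin{proof}[Proof of Theorem \ref{th_stat}]
We first check that Theorem \ref{th_cpt} holds for stationary maps under our hypotheses. Let $v_i$ be the blow-ups. Proposition \ref{prop_stat} applies to them on every ball of radius $2$. As in the proof of Corollary \ref{cor_int}, $\nabla v_i$ is then bounded in $L^q_{\rm loc}$ for some $q>p$. Moreover, for $|y|<r\le1/4$,
\[
 |\nabla v_i(x+y)-\nabla v_i(x)|\le r^{-1-\alpha}|y|^\alpha
\]
outside the set $\{r_{v_i}<r\}$, which locally has volume at most $Cr^p$. By H\"older's inequality on that set, $\nabla v_i(\cdot+y)-\nabla v_i\to0$ in $L^p_{\rm loc}$ as $y\to0$, uniformly in $i$. The Riesz--Kolmogorov theorem gives a subsequence of $v_i$ which converges strongly in $W^{1,p}_{\rm loc}$. Both variational equations pass to strong limits, so the limit is stationary.

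The proofs in Section \ref{sec_min} now apply with ``stationary map'' in place of ``minimizer'', and with Theorem \ref{th_TW} in place of Theorem \ref{th_eps}. The one change is in the induction on $\ell$. There the restriction of $\tilde h$ to $S^{\ell-1}$ is $C^1$ and weakly $p$-harmonic, hence stationary, and (B) replaces (A) and Remark \ref{rem_cyl}.
\end{proof}

\end{document}
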